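\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\too}{\longrightarrow}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\aug}{aug}

\title{Magnitude homology, path homology and geodesics}
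\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_r(M)$ be the graph joining the points of a complete Riemannian $m$-manifold $M$ that are at distance less than $r$. We prove that the \textit{path homology} of $G_r(M)$ is the singular homology of $M$, in all degrees, as soon as $(m+1)r$ is at most the injectivity radius. We also recover the homology of a closed manifold from finite digraphs approximating it. The constant $m+1$ is optimal in every dimension: for $r>\pi/(m+1)$ the \textit{magnitude homology} of $G_r(S^m)$ is diagonal, so that the reduced persistent path homology of the round sphere is a single bar. Further, the cobar complex of the path chains computes the homology of the length filtration of the path space of $M$, and hence counts geodesics by length and Morse index. As applications, we show that the path chains are Koszul at small scales exactly when $M$ has no conjugate points, and that $G_r(M)$ is diagonal at small scales exactly when $M$ has no cut points.
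\end{abstract}

\section{Introduction}
\textit{Magnitude homology} $\MH^\ell_k(G)$ was defined by Hepworth--Willerton (\cite{HW}), and \textit{path homology} $\PH_k(G)$ by Grigor'yan--Lin--Muranov--Yau (\cite{GLMY0}, \cite{GLMY}). Asao (\cite{A}) found that the path chains $\Omega_k(G)$ form the diagonal $\MH^k_k(G)$, and that the two theories lie on consecutive pages of one spectral sequence. He deduced that connected diagonal graphs have trivial path homology. Much is now known about the formal properties of this spectral sequence (\cite{DIMZ}, \cite{HR}, \cite{LRW}). Diagonality has been interpreted as a Koszul property (\cite{AI}, \cite{IM}), and verified for large classes of graphs related to nonpositive curvature (\cite{MNST}).

It is less clear what these invariants measure geometrically. A basic test is the graph $G_r(M)$ whose vertices are the points of a Riemannian manifold $M$, with an edge $(x,y)$ whenever $0<d(x,y)<r$. The clique complex of $G_r(M)$ is the Vietoris--Rips complex. For closed $M$ and small $r$ it is homotopy equivalent to $M$ by Hausmann's theorem (\cite{Hau}), which Latschev extended to finite samples (\cite{Lat}). For path homology, Chowdhury--M\'emoli (\cite{CM}) treated degree one by a comparison with \v{C}ech homology. One can also realize $H_\ast(M)$ as the path homology of a digraph built from a triangulation (\cite{GMY}). Ivanov--Xu (\cite{IX}) proved a Hausmann theorem for blurred magnitude homology, in which every chain is made of small tuples. In contrast, a path chain of degree $k$ in $G_r(M)$ can have length almost $kr$. However small $r$ is, chains of high degree run through the cut locus and around the manifold, and arguments in convex balls do not apply to them.

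In this article, we control these long chains by the Morse theory of geodesics. Throughout, $M$ is a connected complete Riemannian manifold without boundary, of dimension $m\geq1$ and with injectivity radius $\inj M>0$. We write $\conj M\geq\inj M$ for its conjugate radius, and for $i\geq0$ we put
\[
\rho_i(M)=\min\Big\{\frac{\inj M}{i+2},\ \frac{\conj M}{m+i+1}\Big\}\ \geq\ \frac{\inj M}{m+i+1}.
\]

\begin{thm}[Proposition \ref{main}]\label{thm1}
If $0<r\leq\rho_0(M)$, then $\PH_k(G_r(M))\cong H_k(M)$ for every $k\geq0$. These isomorphisms are compatible with increasing $r$.
\end{thm}

Unlike the scale in Hausmann's theorem, $\rho_0(M)$ depends on the dimension. This cannot be avoided. For the unit sphere we have $\rho_0(S^m)=\pi/(m+1)$, and we determine the path homology at all scales.

\begin{thm}[Proposition \ref{sphere}]\label{thm2}
The graph $G_r(S^m)$ is diagonal if and only if $r>\pi/(m+1)$. For $k\geq1$ and $r>0$, we have
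\[
\PH_k(G_r(S^m))\cong\begin{cases}\Z & k=m \text{ and } r\leq\pi/(m+1),\\ 0&\text{otherwise}.\end{cases}
\]
\end{thm}

The \v{C}ech complex of open $r$-balls retains the fundamental class of $S^m$ up to $r=\pi/2$, so the agreement found in \cite{CM} fails in every degree $m\geq2$. We also recall that the Vietoris--Rips complexes of the circle already have homology in every odd degree (\cite{AA}).

Next we pass to samples. An \textit{$(r,\ve)$-approximation} of $M$ is a digraph on an $\ve$-dense set of points that has all edges of length $<r-\ve$ and none of length $\geq r$ (Definition \ref{defapprox}). The edges in between and their directions are arbitrary. A closed manifold has finite approximations.

\begin{thm}[Propositions \ref{persistent} and \ref{latschev}]\label{thm3}
Let $G$ be an $(r,\ve)$-approximation of $M$.
\begin{enumerate}
\item If $r+3\ve\leq\rho_0(M)$ and $G'$ is an $(r+3\ve,\ve)$-approximation on the same points, then the image of $\PH_k(G)\too\PH_k(G')$ is isomorphic to $H_k(M)$ for every $k$.
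\item If $r\leq\rho_1(M)$, then $\PH_k(G)\cong H_k(M)$ for every $k$ with $3\cdot2^k\ve\leq r$.
\end{enumerate}
\end{thm}

The path chains contain more than the homology of $M$. Cutting paths in two makes $\Omega_\ast(G)$ a coalgebra, whose cobar complex we denote by $\Cob^\ell(G)(x,y)$ (Definition \ref{defcob}). Let $P_L(x,y)$ be the space of paths in $M$ from $x$ to $y$ of length $<L$ (Definition \ref{defpath}). The following is a metric counterpart of Adams' theorem on the cobar construction (\cite{Ad}).

\begin{thm}[Proposition \ref{adams} and Corollary \ref{count}]\label{thm4}
If $r\leq\rho_0(M)$, then for all $x,y\in M$ and $\ell\geq1$ we have
\[
H_\ast\big(\Cob^\ell(G_r(M))(x,y)\big)\cong H_\ast\big(P_{\ell r}(x,y),P_{(\ell-1)r}(x,y)\big).
\]
If $x$ and $y$ are not conjugate along any geodesic, these groups determine, as $r\to0$, the number of geodesics from $x$ to $y$ of each positive length and each Morse index.
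\end{thm}

\begin{thm}[Corollary \ref{band} and Proposition \ref{koszul}]\label{thm5}
\begin{enumerate}
\item If $r\leq\rho_i(M)$, then $\MH^\ell_{\ell-j}(G_r(M))=0$ for all $\ell$ and $1\leq j\leq i$.
\item The coalgebra $\Omega_\ast(G_r(M))$ is Koszul for all small $r$ if and only if $M$ has no conjugate points.
\item The graph $G_r(M)$ is diagonal for all small $r$ if and only if $M$ is simply connected and has no conjugate points.
\end{enumerate}
\end{thm}

The first statement is a Riemannian analogue of the theorem of Asao--Hiraoka--Kanazawa on graphs of girth $\geq2i+5$ (\cite{AHK}), and it is sharp (Example \ref{egsharp}). The magnitude homology of the metric space $M$ itself was related to uniqueness of geodesics by Asao (\cite{A0}) and Gomi (\cite{Gom}). That is a different invariant from the one studied here.

The idea of the proof is the following. The magnitude complex is the bar complex of an algebra recording whether two vertices are joined by a path of a given length. We replace this by an algebra $A$ recording the whole space of such paths. The bar homology of $A$ vanishes below the diagonal because adjacency is an open condition. On and above the diagonal it agrees with magnitude homology, because the Morse index of a geodesic grows slowly with its length. Hence the bar homology of $A$ is exactly $\Omega_\ast(G_r(M))$.

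Section \ref{sectdef} fixes notation and contains two lemmas on bar complexes. Section \ref{sectpath} collects what we need about path spaces. In Section \ref{sectlow} we prove the vanishing below the diagonal, and in Section \ref{sectcoin} we prove Theorem \ref{thm1}. Spheres are treated in Section \ref{sectsphere}. In Section \ref{sectapl} we give the applications to geodesics and to finite digraphs.

\section{Chain complexes of digraphs and of weighted algebras}\label{sectdef}
Our digraphs may be infinite, but they are strongly connected, so that the directed path metric $d_G$ is finite. Chains are finite sums with coefficients in $\Z$. All proofs apply equally to coefficients in a field. We write $C_\ast$ for normalized singular chains, and $s$ for the shift raising degrees by one.

\begin{df}
For $k\geq0$, let $R_k(G)$ be the free abelian group on the tuples $(x_0,\dots,x_k)$ of vertices, modulo the tuples with two equal consecutive entries. Its differential $\del$ is the alternating sum of the deletions of an entry. Let $F_\ell R_\ast(G)$ be the subcomplex spanned by the tuples with $\sum_jd_G(x_{j-1},x_j)\leq\ell$. We put
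\[
\MC^\ell_\ast(G)=F_\ell R_\ast(G)/F_{\ell-1}R_\ast(G),\qquad \MH^\ell_k(G)=H_k(\MC^\ell_\ast(G)).
\]
We call $G$ \textit{diagonal} if $\MH^\ell_k(G)=0$ whenever $k\neq\ell$. The \textit{path homology} $\PH_\ast(G)$ is the homology of the subcomplex of $R_\ast(G)$ given by
\[
\Omega_k(G)=\{\omega\in F_kR_k(G)\mid\del\omega\in F_{k-1}R_{k-1}(G)\}.
\]
\end{df}

The group $F_kR_k(G)$ is spanned by the directed paths with $k$ edges, and $\MC^\ell_k(G)=0$ for $k>\ell$. The complex $\MC^\ell_\ast(G)$ is the direct sum of subcomplexes $\MC^\ell_\ast(G)(x,y)$ spanned by the tuples from $x$ to $y$. We use the following known facts.

\begin{lem}[\cite{A}, and \cite{GLMY} Theorem 3.3]\label{known}
\begin{enumerate}
\item We have $\Omega_k(G)=\MH^k_k(G)$, and the differential of $\Omega_\ast(G)$ is the differential on the first page of the spectral sequence of $F_\ell R_\ast(G)$.
\item If $G$ is diagonal, then $\PH_k(G)=0$ for $k\geq1$.
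\item Let $f,g:G\too G'$ be digraph maps such that, for every vertex $x$, either $f(x)=g(x)$ or $(f(x),g(x))$ is an edge. Then $f_\ast=g_\ast$ on path homology.
\end{enumerate}
\end{lem}

The proofs do not need $G$ to be finite. In particular, (2) holds because $R_\ast(G)$ has the homology of a point and its filtration is exhaustive and bounded below.

By (1), $\Omega_k(G)$ is a direct sum of free abelian groups $\Omega_k(x,y)$. The magnitude differential of a sum of directed paths vanishes if and only if its component at each position vanishes. Hence cutting each path at its $i$-th vertex defines a map
\begin{equation}\label{cut}
\Omega_{i+j}(x,y)\too\bigoplus_z\Omega_i(x,z)\otimes\Omega_j(z,y).
\end{equation}

\begin{df}\label{defcob}
For $\ell\geq1$, the \textit{cobar complex} $\Cob^\ell(G)(x,y)$ is given in degree $\ell-p$ by
\[
\bigoplus\Omega_{\ell_1}(x_0,x_1)\otimes\cdots\otimes\Omega_{\ell_p}(x_{p-1},x_p).
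\]
The sum is over $\ell_1+\dots+\ell_p=\ell$ with all $\ell_j\geq1$, and over vertices with $x_0=x$ and $x_p=y$. The differential is the usual signed sum of the maps (\ref{cut}) with $i,j\geq1$. We call $\Omega_\ast(G)$ \textit{Koszul} if these complexes have no homology in positive degrees.
\end{df}

For a finite digraph and field coefficients, this is the Koszul property of the path cochain algebra considered in \cite{IM}.

\begin{df}
A \textit{weighted algebra} $A$ over a set $V$ consists of non-negatively graded complexes of free abelian groups $A_\ell(x,y)$, for $\ell\geq1$ and $x,y\in V$, and of associative chain maps $A_i(x,y)\otimes A_j(y,z)\too A_{i+j}(x,z)$. Its \textit{bar complex} is
\[
B^\ell(A)(x,y)=\bigoplus sA_{\ell_1}(x_0,x_1)\otimes\cdots\otimes sA_{\ell_p}(x_{p-1},x_p),
\]
summed over all $p$ and over the same indices as above. The differential is the internal one plus the signed sum of the products of adjacent factors. We let $B^0(A)(x,y)$ be $\Z$ for $x=y$ and $0$ otherwise, and we put $B^\ell(A)=\bigoplus_{x,y}B^\ell(A)(x,y)$. We call $A$ \textit{connective} if $H_k(B^\ell(A))=0$ whenever $k<\ell$.
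\end{df}

Filtering by $p$ shows that a quasi-isomorphism of weighted algebras induces quasi-isomorphisms of bar complexes.

\begin{df}
A \textit{filtered category} over $V$ is a non-negatively graded dg category $C$ with object set $V$ and an exhaustive multiplicative filtration $F_0C\subset F_1C\subset\cdots$, such that $F_0C$ is free on the identities and each $F_\ell C/F_{\ell-1}C$ is free abelian. It gives two weighted algebras,
\[
(\Rees C)_\ell=F_\ell C,\qquad(\gr C)_\ell=F_\ell C/F_{\ell-1}C.
\]
\end{df}

\begin{eg}
Let $\Z_G$ be the filtered category over $V(G)$ in which $\Z_G(x,y)=\Z$ first appears in filtration $d_G(x,y)$. Then $\sigma G=\gr\Z_G$ is the positive part of the distance algebra of \cite{AI}, and $B^\ell(\sigma G)=\MC^\ell_\ast(G)$. Hence $G$ is diagonal if and only if $\sigma G$ is connective.
\end{eg}

\begin{lem}\label{rees}
If $\Rees C$ is connective, then so is $\gr C$.
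\end{lem}
\begin{proof}
Let $\Lambda=\Z[e]/(e^2)$, where $e$ has weight $1$ and degree $1$. Let $A'$ be the weighted algebra with $A'_\ell=F_\ell C\oplus eF_{\ell-1}C$, in which $e$ is graded central, $e^2=0$ and $\del(ec)=c-e\,\del c$. The complex $A'_\ell$ is the cone of the inclusion $F_{\ell-1}C\too F_\ell C$. Hence the projection $A'\too\gr C$ is a quasi-isomorphism of weighted algebras.

We filter $B^\ell(A')$ by the number of letters $e$. The associated graded complex is the bar complex of the tensor product of $\Lambda$ and $\Rees C$, the latter taken with its units. By the Eilenberg--Zilber theorem it is equivalent to the tensor product of the two bar complexes. The bar complex of $\Lambda$ has zero differential, and one generator of weight $j$ and degree $2j$ for each $j\geq0$. Thus the $k$-th homology of the associated graded complex is
\[
\bigoplus_{j\geq0}H_{k-2j}(B^{\ell-j}(\Rees C)),
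\]
which vanishes for $k<\ell$.
\end{proof}

The next lemma is the usual bar--cobar argument.

\begin{lem}\label{cobar}
Let $A\too\sigma G$ be a morphism of weighted algebras over $V(G)$. Suppose that $H_k(B^\ell(A))=0$ for $k\neq\ell$, and that $H_\ell(B^\ell(A))\too\Omega_\ell(G)$ is an isomorphism for every $\ell$. Then $H_\ast(\Cob^\ell(G)(x,y))\cong H_\ast(A_\ell(x,y))$.
\end{lem}
\begin{proof}
Let $X=\bigoplus s^{-1}B^{\ell_1}(A)(x_0,x_1)\otimes\cdots\otimes s^{-1}B^{\ell_p}(A)(x_{p-1},x_p)$ be the cobar complex of the bar complex, in weight $\ell$ and from $x$ to $y$. We first filter $X$ by the total number $n$ of factors from $A$. Each of the $n-1$ gaps between them is either cut or not, so the graded piece contains $n-1$ copies of the acyclic complex $\Z\too\Z$ as tensor factors. It is acyclic for $n\geq2$, and it is $A_\ell(x,y)$ for $n=1$. Hence $H_\ast(X)\cong H_\ast(A_\ell(x,y))$.

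Next we filter $X$ by $p$. The map $B(A)\too B(\sigma G)$ commutes with cutting, and $\Omega_\ast(G)$ is free. Hence the first page is the complex $\Cob^\ell(G)(x,y)$. Its $p$-th column lies in total degree $\ell-p$, so there are no further differentials and no extension problems.
\end{proof}

\section{Path spaces filtered by length}\label{sectpath}
The material of this section is classical (\cite{Mil} Part III). We state it for a model of the path space in which concatenation is strictly associative.

\begin{df}\label{defpath}
Let $\mathcal P(x,y)$ be the space of $1$-Lipschitz paths $\gamma:[0,\tau]\too M$ from $x$ to $y$, with $\tau\geq0$. It is topologized by the duration $\tau$ and by uniform convergence, where $\gamma$ is extended constantly beyond $\tau$. For $L>0$, let $P_L(x,y)$ be the subspace where $\tau<L$. Let $P_0(x,y)$ be the subspace where $\tau=0$, which is a point or empty.
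\end{df}

Concatenation makes $\mathcal P$ a topologically enriched category whose set of objects is $M$.

Fix $x_0=x$ and $x_N=y$. For $w=(x_1,\dots,x_{N-1})\in M^{N-1}$ we put $d_j=d(x_{j-1},x_j)$ and
\[
\|w\|_\infty=N\max_jd_j,\qquad\|w\|_2=\Big(N\sum_jd_j^2\Big)^{1/2}.
\]
Both numbers are at least $\sum_jd_j$. If $d_j<\inj M$ and $t_j\geq d_j$ for all $j$, let $g(w;t)\in\mathcal P(x,y)$ be the broken geodesic that runs from $x_{j-1}$ to $x_j$ along the minimal geodesic, at constant speed, in time $t_j$. It is continuous in $(w,t)$. We put $\beta(w)=g(w;d_1,\dots,d_N)$.

\begin{lem}\label{model}
Let $\|\cdot\|=\|\cdot\|_\infty$ and $0<L\leq N\inj M$, or let $\|\cdot\|=\|\cdot\|_2$ and $0<L\leq\sqrt N\inj M$. Then
\[
\beta:Y_L=\{w\in M^{N-1}\mid\|w\|<L\}\too P_L(x,y)
\]
is a homotopy equivalence. In particular, taking $N=1$, the space $P_L(x,y)$ is contractible if $d(x,y)<L\leq\inj M$.
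\end{lem}
\begin{proof}
The assumption gives $d_j<\inj M$ on $Y_L$. We define $\alpha:P_L(x,y)\too Y_L$ by evaluating at the times $j\tau/N$. On each of the $N$ time intervals, replace a growing initial part of $\gamma$ by the minimal geodesic with the same ends and duration. This deforms $\gamma$ to $g(\alpha\gamma;\tau/N,\dots,\tau/N)$. Shrinking the durations linearly then gives $\mathrm{Id}\simeq\beta\alpha$.

For the other composite, put $t_j=d_j+(L-\sum_id_i)/2N$, so that $t_j>0$ and $\sum_jt_j<L$. The map $\beta$ is homotopic to $w\mapsto g(w;t)$. For positive numbers $u_j$ with sum $1$, let $\gamma_u:[0,1]\too M$ traverse the same broken geodesic, spending time $u_j$ on the $j$-th piece. In the two cases we measure its speed by the $L^\infty$-norm $\max_jd_j/u_j$ and the $L^2$-norm $(\sum_jd_j^2/u_j)^{1/2}$ respectively. The set of $u$ for which this norm is $<L$ is convex. For such $u$, evaluating $\gamma_u$ at the times $j/N$ gives a point of $Y_L$, by the Cauchy--Schwarz inequality in the second case. This convex set contains $(1/N,\dots,1/N)$, which gives $w$, and $t/\sum_jt_j$, which gives $\alpha g(w;t)$. The segment between them shows $\mathrm{Id}\simeq\alpha\beta$.
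\end{proof}

\begin{lem}\label{morse}
Let $0<L'<L$, and write $P_L=P_L(x,y)$.
\begin{enumerate}
\item If $L\leq q\conj M$ for an integer $q\geq1$, then $H_k(P_L)$ and $H_k(P_L,P_{L'})$ vanish for $k>(q-1)(m-1)$, with any coefficients.
\item Suppose that $y$ is a regular value of $\exp_x$, and that the geodesics from $x$ to $y$ with length in $[L',L)$ all have the same length. Then $H_k(P_L,P_{L'})$ is free on those of index $k$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{model} with $N$ large, we may replace $(P_L,P_{L'})$ by the pair $(Y_L,Y_{L'})$ of open sublevel sets of $E(w)=\|w\|_2^2$. By \cite{Mil} Theorem 16.2, the function $E:Y_L\too[0,L^2)$ is smooth and proper, and its critical points are the geodesics from $x$ to $y$ of length $<L$, with their usual index and nullity. In case (2) they are nondegenerate and finite in number, and the claim is the handle attachment theorem.

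For (1), divide a nonconstant geodesic of length $<L$ into $q$ equal parts. Each part is shorter than $\conj M$. Hence the index form is positive definite on the fields whose normal component vanishes at the $q-1$ division points. This subspace has codimension $\delta=(q-1)(m-1)$, so the index plus the nullity is at most $\delta$. A constant geodesic has index and nullity $0$.

By Sard's theorem, the groups in question are direct limits of groups $H_k(\{E\leq b\},\{E\leq a\})$ with $a<b<L^2$ regular values, where $a<0$ is allowed. Perturb $E$ to a Morse function in the interior of the compact set $E^{-1}[a,b]$. If the perturbation is $C^2$-small, the Hessian at each new critical point is still positive definite on a subspace of codimension at most $\delta$. Hence only cells of dimension at most $\delta$ are attached.
\end{proof}

Let $C$ be the dg category with $C(x,y)=C_\ast(\mathcal P(x,y))$, whose composition is defined by the shuffle map. Let $\bar C$ be its quotient by the span of the identities. The normalized complex of the nerve of $C$ is
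\[
\mathcal N=\bigoplus_{p\geq0}\ \bigoplus_{x_0,\dots,x_p}s\bar C(x_0,x_1)\otimes\cdots\otimes s\bar C(x_{p-1},x_p).
\]
Its differential is that of a bar complex, together with the two outer terms that remove the first or the last factor by the augmentation.

\begin{lem}\label{nerve}
We have $H_\ast(\mathcal N)\cong H_\ast(M)$.
\end{lem}
\begin{proof}
By the Eilenberg--Zilber theorem, $\mathcal N$ computes the homology of the classifying space of the simplicial category $\mathrm{Sing}\,\mathcal P$. Any two objects of $\mathcal P$ are joined by a morphism, and every morphism is invertible up to homotopy. Hence the inclusion of the monoid $\mathcal P(x,x)$ is a Dwyer--Kan equivalence, and it induces a weak equivalence of classifying spaces. Compact families of paths can be deformed to families of broken geodesics, so the inclusion of $\mathcal P(x,x)$ in the monoid of all Moore loops is a weak equivalence (cf.\ \cite{Mil} Theorem 17.1). The classifying space of the latter monoid is weakly equivalent to $M$ (\cite{May} Lemma 15.4).
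\end{proof}

\begin{df}\label{defA}
For $r>0$, we make $C$ a filtered category by $F_\ell C(x,y)=C_\ast(P_{\ell r}(x,y))$, and we put $A=\gr C$. Thus
\[
A_\ell(x,y)=C_\ast\big(P_{\ell r}(x,y),P_{(\ell-1)r}(x,y)\big).
\]
\end{df}

Let $G=G_r(M)$. For $\ell\geq1$, the conditions $d_G(x,y)\leq\ell$, $d(x,y)<\ell r$ and $P_{\ell r}(x,y)\neq\emptyset$ are equivalent. Hence the augmentation is a filtered functor $C\too\Z_G$, and it induces a surjection $A\too\sigma G$.

\section{Vanishing below the diagonal}\label{sectlow}
In this section, we prove that $A$ is connective. The bar complex treats the intermediate points $x_j$ as discrete, whereas the other points of a path vary continuously, and we have to compare the two topologies. A comparison of a discrete complex with its topologized version also plays a role in homological stability (see \cite{GRW}). The form we need has an elementary proof.

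\begin{df}
Let $X$ be a topological space, and let $U\subset X^n$ be open. For $T\subset\{1,\dots,n\}$, let $U_T$ be the set $U$ with the topology obtained by making the coordinates in $T$ discrete. The identity maps $U_T\too U_{T\setminus\{j\}}$ are continuous and form a commutative cube. We denote the total complex of its singular chains by
\[
K(U)=\bigoplus_Ts^{|T|}C_\ast(U_T).
\]
\end{df}

\begin{lem}\label{cube}
We have $H_k(K(U))=0$ for $k<n$.
\end{lem}
\begin{proof}
Suppose first that $U=O_1\times\cdots\times O_n$ is a box. By the Eilenberg--Zilber theorem, $K(U)$ is equivalent to the tensor product of the cones of the maps $C_\ast(O_j^{\mathrm{disc}})\too C_\ast(O_j)$. These maps are surjective on $H_0$, so each cone has homology only in degrees $\geq1$. The K\"unneth formula gives the claim.

If $U=U'\cup U''$ with $U'$ and $U''$ open, then $U'_T$ and $U''_T$ form an open cover of $U_T$ for every $T$. Hence we have an exact sequence
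\[
H_k(K(U'))\oplus H_k(K(U''))\too H_k(K(U))\too H_{k-1}(K(U'\cap U'')).
\]
An intersection of two boxes is a box. Thus the claim follows for finite unions of open boxes, by induction on their number. In general, the image of a singular simplex of $U_T$ is compact in $U$. Hence $K(U)$ is the directed union of the complexes $K(U')$ over the finite unions $U'\subset U$ of open boxes.
\end{proof}

\begin{prop}\label{lower}
If $r\leq\inj M$, then $A$ is connective.
\end{prop}
\begin{proof}
For $\ell\geq1$, put $x_0=x$, $x_\ell=y$ and
\[
W_\ell(x,y)=\{(x_1,\dots,x_{\ell-1})\in M^{\ell-1}\mid d(x_{j-1},x_j)<r\ \text{for}\ 1\leq j\leq\ell\}.
\]
The maps $W_i(x,y)\times W_j(y,z)\too W_{i+j}(x,z)$ given by $(w,w')\mapsto(w,y,w')$ make $C_\ast(W)$ a weighted algebra. The maps $\beta:W_\ell(x,y)\too P_{\ell r}(x,y)$ preserve products, and they are homotopy equivalences by Lemma \ref{model} with $N=\ell$. Hence $C_\ast(W)\too\Rees C$ is a quasi-isomorphism.

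The set $U=W_\ell(x,y)$ is open in $M^{\ell-1}$. For $T=\{t_1<\dots<t_{p-1}\}$ we have
\[
U_T=\coprod_{z_1,\dots,z_{p-1}\in M}W_{t_1}(x,z_1)\times W_{t_2-t_1}(z_1,z_2)\times\cdots\times W_{\ell-t_{p-1}}(z_{p-1},y),
\]
and the maps of the cube multiply adjacent factors. The shuffle map is natural and associative. It therefore defines a chain map $B^\ell(C_\ast(W))(x,y)\too sK(U)$, which is a quasi-isomorphism because it is one for each $T$. By Lemma \ref{cube} with $n=\ell-1$, the target has no homology in degrees $<\ell$. Thus $\Rees C$ is connective, and Lemma \ref{rees} applies.
\end{proof}

\section{Coincidence with singular homology}\label{sectcoin}
In this section, we compare $B^\ell(A)$ with the magnitude complex of $G=G_r(M)$ and prove Theorem \ref{thm1}.

For a complex $D$ of free abelian groups and $n\in\Z$, we write $\dim D\leq n$ if $H_k(D\otimes\mathbb K)=0$ for all $k>n$ and all fields $\mathbb K$. By the universal coefficient theorem, this implies $H_k(D)=0$ for $k>n$. Such bounds are preserved by extensions and direct sums, and they add under tensor products.

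Let $I_\ell(x,y)$ be the kernel of $A_\ell(x,y)\too(\sigma G)_\ell(x,y)$. It is $0$ if $d_G(x,y)>\ell$. If $d_G(x,y)=\ell$, it is the reduced chain complex of $P_{\ell r}(x,y)$. If $d_G(x,y)<\ell$, it is the chain complex of the pair of nonempty spaces $(P_{\ell r}(x,y),P_{(\ell-1)r}(x,y))$.

\begin{lem}\label{dimI}
The complex $I_\ell$ is acyclic if $\ell r\leq\inj M$. If $r\leq\rho_i(M)$, then $\dim I_\ell\leq\ell-i-3$ for every $\ell\geq1$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{model}, and it gives the second for $\ell\leq i+2$. Let $\ell\geq i+3$ and $q=\lceil\ell/(m+i+1)\rceil$. Then $\ell r\leq q\conj M$, so $\dim I_\ell\leq(q-1)(m-1)$ by Lemma \ref{morse}. This suffices if $q=1$. If $q\geq2$, the inequality $\ell\geq(q-1)(m+i+1)+1$ gives
\[
(q-1)(m-1)\leq\ell-1-(q-1)(i+2)\leq\ell-i-3.\qedhere
\]
\end{proof}

\begin{prop}\label{key}
Let $r\leq\rho_i(M)$. Then $H_k(B^\ell(A))\too\MH^\ell_k(G)$ is an isomorphism for $k\geq\ell-i$, and
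\[
H_k(B^\ell(A))\cong\begin{cases}\Omega_\ell(G)&k=\ell,\\0&k\neq\ell.\end{cases}
\]
\end{prop}
\begin{proof}
Let $J^\ell$ be the kernel of the surjection $B^\ell(A)\too B^\ell(\sigma G)$. We filter it by the number of tensor factors, and then by using $I\subset A$ in each factor. The subquotients are direct sums of tensor products of complexes $sI_j$ and $s(\sigma G)_j$, of total weight $\ell$, with at least one factor of the first kind. We have $\dim s(\sigma G)_j\leq1\leq j$, and $\dim sI_j\leq j-i-2$ by Lemma \ref{dimI}. Hence $\dim J^\ell\leq\ell-i-2$, and the long exact sequence gives the first claim. The second claim follows from the first for $k\geq\ell$, and from Proposition \ref{lower} for $k<\ell$.
\end{proof}

The two claims together give the following.

\begin{cor}\label{band}
If $r\leq\rho_i(M)$, then $\MH^\ell_{\ell-j}(G_r(M))=0$ for all $\ell$ and $1\leq j\leq i$.
\end{cor}

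\begin{prop}\label{main}
If $r\leq\rho_0(M)$, then $\PH_\ast(G_r(M))\cong H_\ast(M)$. For $r\leq r'\leq\rho_0(M)$, these isomorphisms identify the map induced by $G_r(M)\subset G_{r'}(M)$ with the identity.
\end{prop}
\begin{proof}
We give $\mathcal N$ the tensor product filtration. The two outer terms of the differential lower the filtration, so the $\ell$-th graded piece is $B^\ell(A)$. The nerve complex of $\Z_G$ is $R_\ast(G)$, so the functor $C\too\Z_G$ induces a filtered chain map $\mathcal N\too R_\ast(G)$.

By Proposition \ref{key}, the first page of the spectral sequence of $\mathcal N$ is concentrated on the diagonal, and it maps isomorphically to the diagonal of the first page for $R_\ast(G)$. By Lemma \ref{known} (1), it is therefore the chain complex $\Omega_\ast(G)$. The filtration is exhaustive and bounded below, so the spectral sequence converges, and it collapses at the second page. We obtain $\PH_k(G)\cong H_k(\mathcal N)$, which is $H_k(M)$ by Lemma \ref{nerve}.

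The complex $\mathcal N$ does not depend on $r$, and its identity map takes the filtration for $r$ into the filtration for $r'$. Hence the last claim follows from naturality of the spectral sequences.
\end{proof}

\section{Spheres beyond the critical scale}\label{sectsphere}
In this section, we prove a criterion for diagonality and apply it to spheres. For an integer $t\geq2$ and points with $d(x,w)<tr$, we consider the \textit{lens}
\[
O_t(x,w)=\{z\in M\mid d(x,z)<r,\ d(z,w)<(t-1)r\},
\]
which is open and nonempty.

\begin{prop}\label{lens}
Let $r\leq\inj M$. Suppose that every lens satisfies $\tilde H_q(O_t(x,w))=0$ for $q<t-2$. Then $G=G_r(M)$ is diagonal.
\end{prop}
\begin{proof}
Put $D^\ell(x,y)=B^\ell(\Rees\Z_G)(x,y)$. In degree $p$ it has a basis of sequences
\[
c=\big((x_0,t_0),\dots,(x_p,t_p)\big)
\]
from $(x,0)$ to $(y,\ell)$, with integers $t_0<\dots<t_p$ and $d(x_{j-1},x_j)<(t_j-t_{j-1})r$. The differential deletes interior terms. This is a version with integer times of the causal order complex of Tajima--Yoshinaga (\cite{TY}). By Lemma \ref{rees}, it suffices to show that $H_k(D^\ell(x,y))=0$ for $k<\ell$. This is clear for $\ell\leq1$. We let $\ell\geq2$ and argue by induction.

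\textit{Step 1.} Let $U\cong\R^m$ be the open ball of radius $r$ about $x$. Let $D'\subset D^\ell(x,y)$ be the subcomplex spanned by the sequences with $t_1\geq2$. It lies in degrees $\leq\ell-1$. For such a sequence we put $U_c=O_{t_1}(x,x_1)\subset U$. By the triangle inequality, $U_c\subset U_{c'}$ whenever $c'$ is a face of $c$. Hence, for $z\in U$, the sequences with $z\in U_c$ span a subcomplex $D'_z$. Replacing $(x,0)$ by $(z,1)$ and shifting time identifies $D'_z$ with $D^{\ell-1}(z,y)$. Sorting the sequences with $t_1=1$ according to $z=x_1$, we see that $D^\ell(x,y)$ is the cone of
\[
\bigoplus_{z\in U}D'_z\too D'.
\]
By induction, $D'_z$ has homology only in degree $\ell-1$. Thus it suffices to prove that $H_k(D')=0$ for $k<\ell-1$, and that $H_{\ell-1}(D')$ is generated by cycles of the subcomplexes $D'_z$.

\textit{Step 2.} For a bounded chain complex $\mathcal G$ of sheaves on $U$, let $h_k(\mathcal G)=H_c^{m-k}(U;\mathcal G)$ be its compactly supported hypercohomology, with $\mathcal G_p$ placed in cohomological degree $-p$. We use three standard facts (\cite{Iv}). The functors $H^\ast_c(U;-)$ commute with direct sums. They vanish on every sheaf in degrees $>m$, so that $H^m_c(U;-)$ is right exact. Finally, for $O\subset U$ open, Poincar\'e duality gives $h_k(\Z_O)\cong H_k(O)$ and $h_k(\Z_{U\setminus O})\cong H_k(U,O)$, where the constant sheaves are extended by zero.

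Consider the exact sequence of complexes of sheaves
\[
0\too\mathcal F=\bigoplus_c\Z_{U_c}\,c\too\Z_U\otimes D'\too\mathcal Q=\bigoplus_c\Z_{U\setminus U_c}\,c\too0.
\]
We have $h_k(\Z_U\otimes D')=H_k(D')$. Filtering $\mathcal Q$ by the value $t$ of $t_1$ gives the subquotients
\[
\bigoplus_{w:\ d(x,w)<tr}\Z_{U\setminus O_t(x,w)}\otimes sD^{\ell-t}(w,y)\qquad(2\leq t\leq\ell).
\]
The group $h_q(\Z_{U\setminus O_t(x,w)})\cong\tilde H_{q-1}(O_t(x,w))$ vanishes for $q<t-1$ by assumption. By induction, $sD^{\ell-t}(w,y)$ is equivalent to a free abelian group placed in its top degree $\ell-t+1$. Hence $h_k(\mathcal Q)=0$ for $k<\ell$, and $h_k(\mathcal F)\too H_k(D')$ is surjective for $k\leq\ell-1$.

\textit{Step 3.} The stalk of $\mathcal F$ at $z$ is $D'_z$. Thus $\mathcal F$ is quasi-isomorphic to the sheaf $\mathcal H$ of its cycles of degree $\ell-1$, placed in that degree, and
\[
h_k(\mathcal F)=H_c^{m+\ell-1-k}(U;\mathcal H).
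\]
This vanishes for $k<\ell-1$, and hence so does $H_k(D')$.

A cycle $\zeta\in D'_z$ of degree $\ell-1$ involves finitely many sequences $c$. Choose a small open ball $O$ about $z$ contained in all the corresponding sets $U_c$. Then $\zeta$ defines a map $\Z_O\too\mathcal H$. The sum of these maps over all $(z,\zeta)$ is surjective on stalks, and hence on $H^m_c(U;-)$. The composite
\[
\Z=H^m_c(U;\Z_O)\too H^m_c(U;\mathcal H)\too H_{\ell-1}(D')
\]
sends $1$ to $[\zeta]$. Hence these classes generate $H_{\ell-1}(D')$, as required in Step 1.
\end{proof}

\begin{prop}\label{sphere}
If $r>\pi/(m+1)$, then $G_r(S^m)$ is diagonal and $\PH_k(G_r(S^m))=0$ for $k\geq1$. If $r\leq\pi/(m+1)$, then $\PH_\ast(G_r(S^m))\cong H_\ast(S^m)$ and $G_r(S^m)$ is not diagonal.
\end{prop}
\begin{proof}
By Proposition \ref{main} and Lemma \ref{known} (2), we only need to prove diagonality for $r>\pi/(m+1)$. For $r>\pi$ the graph is complete, and hence diagonal. For $r\leq\pi$ we verify the assumption of Proposition \ref{lens}.

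If $(t-1)r>\pi$, then $O_t(x,w)$ is the ball of radius $r$ about $x$, which is contractible. Suppose that $(t-1)r\leq\pi$. Then $t-1<m+1$, that is, $t-2\leq m-1$. The lens is a nonempty intersection of two open caps. Stereographic projection from a boundary point of the first cap takes that cap to a half-space or to $\R^m$. It takes the second cap, with the pole removed, to a convex set or to the complement of a closed ball, possibly of radius $0$. Hence the lens is contractible or homotopy equivalent to $S^{m-1}$. In both cases its reduced homology vanishes in degrees $<t-2$.
\end{proof}

\section{Applications}\label{sectapl}
\subsection{Path chains count geodesics}
Proposition \ref{key} verifies the assumptions of Lemma \ref{cobar} for the algebra $A$ of Definition \ref{defA}. Therefore we have the following.

\begin{prop}\label{adams}
If $r\leq\rho_0(M)$, then for all $x,y\in M$ and $\ell\geq1$ we have
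\[
H_\ast\big(\Cob^\ell(G_r(M))(x,y)\big)\cong H_\ast\big(P_{\ell r}(x,y),P_{(\ell-1)r}(x,y)\big).
\]
\end{prop}

\begin{cor}\label{count}
Let $y$ be a regular value of $\exp_x$, and let $\lambda>0$. For all sufficiently small $r$ and $\ell=\lfloor\lambda/r\rfloor+1$, the group $H_k(\Cob^\ell(G_r(M))(x,y))$ is free on the geodesics from $x$ to $y$ of length $\lambda$ and index $k$.
\end{cor}
\begin{proof}
Only finitely many geodesics from $x$ to $y$ have length $\leq\lambda+1$. For small $r$, the interval $[(\ell-1)r,\ell r)$ therefore contains $\lambda$ and no other length of such a geodesic. Now we apply Proposition \ref{adams} and Lemma \ref{morse} (2).
\end{proof}

\subsection{Koszulity, diagonality and conjugate points}
Recall that $\inj M=\infty$ if and only if $M$ is simply connected and has no conjugate points.

\begin{prop}\label{koszul}
\begin{enumerate}
\item If $\conj M=\infty$, then $\Omega_\ast(G_r(M))$ is Koszul for every $r\leq\frac12\inj M$. Otherwise it fails to be Koszul for every sufficiently small $r$.
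\item If $\inj M=\infty$, then $G_r(M)$ is diagonal for every $r>0$. Otherwise it fails to be diagonal for every sufficiently small $r$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\conj M=\infty$, we apply Proposition \ref{adams}, together with Lemma \ref{model} for $\ell=1$ and Lemma \ref{morse} (1) with $q=1$ for $\ell\geq2$. If $\inj M=\infty$, then $A\too\sigma G$ is a quasi-isomorphism by Lemma \ref{dimI}, and $\sigma G$ is connective by Proposition \ref{lower}.

Suppose that $\conj M<\infty$. For some $x$, the open set of vectors $v\in T_xM$ such that the geodesic $\exp_x(tv)$, $0\leq t\leq1$, has positive index is nonempty. It contains a regular point of $\exp_x$, since conjugate points are isolated along a geodesic. By Sard's theorem, its image contains a regular value $y$. Corollary \ref{count} then gives cobar homology in a positive degree for every small $r$.

Suppose that $\inj M<\infty$. We apply the same argument to the open set of vectors whose geodesics are not minimal. We obtain $x$, a regular value $y$ of $\exp_x$, and a geodesic between them of length $\lambda>d(x,y)$. For small $r$ and $\ell=\lfloor\lambda/r\rfloor+1$, the complex $\Cob^\ell(G)(x,y)$ is not acyclic by Corollary \ref{count}, while $(\sigma G)_\ell(x,y)=0$. If $G$ were diagonal, this would contradict Lemma \ref{cobar} for the identity of $\sigma G$.
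\end{proof}

\subsection{Non-triviality of $\MH^\ell_k(G_r(M))$ for $\ell\neq k$}
We can also compute the off-diagonal magnitude homology in the first length where it may occur.

\begin{prop}\label{first}
Let $r\leq\inj M<\infty$ and $\ell_0=\lfloor\inj M/r\rfloor+1$. Then $\MH^\ell_k(G_r(M))=0$ for $k<\ell<\ell_0$. For $k<\ell_0$ and $d(x,y)<\ell_0r$, we have
\[
\MH^{\ell_0}_k(G_r(M))(x,y)\cong\tilde H_{k-2}(P_{\ell_0r}(x,y)).
\]
\end{prop}
\begin{proof}
The complexes $I_j$ are acyclic for $j<\ell_0$. By the filtration in the proof of Proposition \ref{key}, $J^\ell$ is acyclic for $\ell<\ell_0$, and $J^{\ell_0}$ is quasi-isomorphic to $sI_{\ell_0}$. The homology of $I_{\ell_0}(x,y)$ is $\tilde H_\ast(P_{\ell_0r}(x,y))$, because $P_{(\ell_0-1)r}(x,y)$ is empty or contractible. Finally, Proposition \ref{lower} gives $\MH^\ell_k(G)\cong H_{k-1}(J^\ell)$ for $k<\ell$, compatibly with the endpoints.
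\end{proof}

\begin{eg}\label{egsharp}
Let $M=S^m$ and $r=\rho_i(S^m)=\pi/(m+i+1)$. Then $\ell_0=m+i+2$ and $\pi<\ell_0r<2\pi$. The only geodesics from $x$ to $-x$ of length $<\ell_0r$ are the meridians, which form a nondegenerate critical manifold. Hence $P_{\ell_0r}(x,-x)\simeq S^{m-1}$, and
\[
\MH^{\ell_0}_{\ell_0-(i+1)}(G_r(S^m))(x,-x)\cong\Z.
\]
Thus the range of $j$ in Corollary \ref{band} cannot be enlarged, for any $m$ and $i$.
\end{eg}

\subsection{Digraphs approximating a manifold}
\begin{df}\label{defapprox}
Let $0<3\ve<r$. An \textit{$(r,\ve)$-approximation} of $M$ is a digraph $G$ with a map $\iota:V(G)\too M$ such that every point of $M$ is at distance $\leq\ve$ from a point of the image, and such that for distinct vertices $u,v$ we have
\[
d(\iota u,\iota v)<r-\ve\ \Longrightarrow\ (u,v)\in E(G)\ \Longrightarrow\ d(\iota u,\iota v)<r.
\]
\end{df}

We choose $\nu:M\too V(G)$ with $d(x,\iota\nu x)\leq\ve$ for all $x$. Then we have digraph maps
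\[
G_{r-3\ve}(M)\overset{\nu}{\too}G\overset{\iota}{\too}G_r(M).
\]
Every vertex $u$ is equal to $\nu\iota u$ or joined to it in both directions, so $G$ is strongly connected.

\begin{lem}\label{retract}
If $r\leq\rho_0(M)$, then $\iota_\ast\nu_\ast$ is an isomorphism on path homology.
\end{lem}
\begin{proof}
By Lemma \ref{known} (3), it is the map induced by the inclusion. This is an isomorphism by Proposition \ref{main}.
\end{proof}

The first consequence is obtained by the usual interleaving argument (cf.\ \cite{CdSO}).

\begin{prop}\label{persistent}
Let $G$ be an $(r,\ve)$-approximation and $G'$ an $(r+3\ve,\ve)$-approximation of $M$, with the same vertices and the same $\iota$. If $r+3\ve\leq\rho_0(M)$, then the image of $\PH_k(G)\too\PH_k(G')$ is isomorphic to $H_k(M)$ for every $k$.
\end{prop}
\begin{proof}
By Lemma \ref{known} (3), the inclusion $G\subset G'$ induces the same map as the composite of $\iota:G\too G_r(M)$ and $\nu:G_r(M)\too G'$. Lemma \ref{retract} for $G$ shows that $\iota_\ast$ is surjective, and the same lemma for $G'$ shows that $\nu_\ast$ is injective. Hence the image is isomorphic to $\PH_k(G_r(M))\cong H_k(M)$.
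\end{proof}

To compute $\PH_k(G)$ itself, we need to shorten the edges of a cycle while keeping the starting points of its paths under control. Off-diagonal magnitude homology contains the obstruction to doing so. We write $a\cdot b$ for the juxtaposition of tuples. It satisfies
\begin{equation}\label{leibniz}
\del(a\cdot b)=\del a\cdot b+(-1)^{|a|+1}a\cdot\del b,
\end{equation}
where on the right the boundary of a vertex is read as the empty tuple (\cite{A}).

\begin{lem}\label{fill}
Let $x$ be a vertex of a digraph $G$ with $\MH^{i+1}_i(G)=0$, where $i\geq1$. Let $\xi\in\Omega_{i-1}(G)$ be a cycle, of augmentation $0$ if $i=1$. If all tuples of $\xi$ start at distance $\leq2$ from $x$, then $\xi=\del\eta$ for some $\eta\in\Omega_i(G)$ all of whose tuples start at distance $\leq1$ from $x$.
\end{lem}
\begin{proof}
We have $x\cdot\xi\in F_{i+1}R_i(G)$, and $\del(x\cdot\xi)=\xi$ by (\ref{leibniz}). Hence $x\cdot\xi$ defines a cycle in the summand of $\MC^{i+1}_i(G)$ spanned by the tuples starting at $x$. By assumption there is $\theta\in F_{i+1}R_{i+1}(G)$, with all tuples starting at $x$, such that $\eta=x\cdot\xi-\del\theta$ lies in $F_iR_i(G)$. Then $\del\eta=\xi$, so $\eta\in\Omega_i(G)$. Since $\theta$ is a combination of directed paths, the tuples of $\del\theta$ start at distance $\leq1$ from $x$.
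\end{proof}

\begin{lem}\label{shorten}
Let $r\leq\rho_1(M)$ and $r_i=(1-2^{-i})r$. There is a chain map $\varphi$ from $\Omega_\ast(G_r(M))$ to itself which is the identity in degree $0$ and has the following property for $i\geq1$. If $\omega\in\Omega_i(G_r(M))$ starts at $x$, then $\varphi\omega\in\Omega_i(G_{r_i}(M))$, and the tuples of $\varphi\omega$ start at points $z$ with $d(x,z)<r_i$.
\end{lem}
\begin{proof}
We define $\varphi$ by induction on $i$, on a basis of each free abelian group $\Omega_i(x,y)$. Let $\omega$ be a basis element. The components of $\del\omega$ start at distance $<r$ from $x$. Hence $\xi=\varphi\del\omega$ is a cycle of $\Omega_{i-1}(G_{r_i}(M))$, of augmentation $0$ if $i=1$, whose tuples start at distance $<r+r_{i-1}=2r_i$ from $x$. In the graph $G_{r_i}(M)$ this means distance $\leq2$. By Corollary \ref{band} we can apply Lemma \ref{fill} in this graph, and we put $\varphi\omega=\eta$.
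\end{proof}

\begin{prop}\label{latschev}
Let $G$ be an $(r,\ve)$-approximation of $M$ with $r\leq\rho_1(M)$. If $3\cdot2^k\ve\leq r$, then $\PH_k(G)\cong H_k(M)$.
\end{prop}
\begin{proof}
By Lemma \ref{retract} and Proposition \ref{main}, it suffices to show that $\nu_\ast$ is surjective in degree $k$. The assumption says that $r_k\leq r-3\ve$. Hence $\psi=\nu_\#\varphi\,\iota_\#$ is a chain map from $\Omega_\ast(G)$ to itself in degrees $\leq k$. It factors through $\Omega_\ast(G_{r-3\ve}(M))$ and preserves the augmentation $\aug$. We show that every cycle $\omega\in\Omega_k(G)$ is homologous to $\psi\omega$.

Let $\Delta:\Omega_\ast(G)\too\Omega_\ast(G)\otimes\Omega_\ast(G)$ be the sum of the maps (\ref{cut}) with $i,j\geq0$. It is the restriction of the Alexander--Whitney map of $R_\ast(G)$, and hence a chain map. Define $h:R_\ast(G)\otimes R_\ast(G)\too R_{\ast+1}(G)$ by $h(a\otimes b)=(-1)^{|a|}a\cdot b$. By (\ref{leibniz}), we have $\del h+h\del=\aug\otimes1-1\otimes\aug$. Since $(1\otimes\psi)\Delta\omega$ is a cycle, the chain $\Theta=h(1\otimes\psi)\Delta\omega$ satisfies
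\[
\del\Theta=\psi\omega-\omega.
\]
Each tuple of $\Theta$ is a directed path of $G$ ending at a vertex $u$, followed by a directed path of $G$ starting at a vertex $v$. By Lemma \ref{shorten}, we have $d(\iota u,\iota v)\leq r_k+\ve<r-\ve$. Hence either $u=v$ and the tuple is $0$ in $R_{k+1}(G)$, or $(u,v)$ is an edge. Thus $\Theta\in F_{k+1}R_{k+1}(G)$. Its boundary lies in $F_kR_k(G)$, so $\Theta\in\Omega_{k+1}(G)$.
\end{proof}

\begin{rem}
The density required in Proposition \ref{latschev} depends on $k$, while that in Proposition \ref{persistent} does not. We do not know whether every sufficiently dense finite subset of a closed manifold $M$ spans a subgraph of $G_r(M)$ whose path homology vanishes in all degrees $k>m$ at once.
\end{rem}

\end{document}
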